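\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Canards at a folded node]{The global bifurcation diagram of canards at a folded node}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the canards of the folded node normal form for every eigenvalue ratio $\mu>1$. Wechselberger and Kristiansen determined how the weak canard bifurcates at the resonances $\mu\in\mathbb N$. Their results are local, both in phase space and in $\mu$. We prove that, besides the weak canard, exactly $\lceil(\mu-1)/2\rceil$ orbits exist for all time, that each of them is symmetric, and that the attracting and repelling manifolds are transverse along each of them. Thus the branch of secondary canards born at an odd resonance continues to $\mu=\infty$ without folds or symmetry breaking, and there are no other branches. The proof rests on a sign property of the variational equation, which we obtain by comparing each negative half-oscillation with the mirror image of the positive one that follows it. We deduce a count of the maximal canards for $0<\epsilon\ll1$ that includes the resonant cases. We also find the exact number of positive stationary solutions of the one-dimensional logarithmic Schr\"odinger equation with a repulsive harmonic potential, in the regime where it has two Gaussian ones.
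\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A folded node is a singularity of the reduced flow on the fold curve of a system with one fast and two slow variables. Orbits passing near it make a number of small oscillations, and this is one of the basic mechanisms behind mixed-mode oscillations \cite{BKW,review}. The number of oscillations changes across the canards, which are the orbits connecting the attracting slow manifold with the repelling one. After a blowup \cite{SW}, the search for canards leads to the normal form
\begin{equation}\label{nf}
\dot x=\tfrac12\mu y-(\mu+1)z,\qquad \dot y=1,\qquad \dot z=x+z^2,
\end{equation}
where $\mu>1$ is the ratio of the eigenvalues of the node. We always parametrize orbits by $t=y$. There are two explicit solutions, the weak canard $\gamma$ and the strong canard $\upsilon$:
\[
\gamma(t)=\Big(\frac12-\frac{t^2}4,\;t,\;\frac t2\Big),\qquad
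\upsilon(t)=\Big(\frac\mu2-\frac{\mu^2t^2}4,\;t,\;\frac{\mu t}2\Big).
\]

Secondary canards branch off from $\gamma$ at integer values of $\mu$. Wechselberger \cite{W} proved that the bifurcation is transcritical at odd integers, and Kristiansen \cite{K} proved that it is a pitchfork at even integers. These results suggest a global picture in which every transcritical branch persists for all larger $\mu$ and nothing else happens. The resulting count of secondary canards is widely quoted; see \cite[Proposition 4.1]{W}, \cite[Theorem 3.2]{BGK} and \cite{review}. The absence of further bifurcations is asserted in \cite[Remark 4.3]{K}, with a reference to \cite{W}.

To the best of our knowledge, however, the support for this picture away from the bifurcation points is numerical \cite{W,DKO}, and the rigorous global results concern existence only. The twisting of the slow manifolds, studied by Beno\^it \cite{B}, forces them to intersect, and Guckenheimer and Haiduc \cite{GH} proved that the number of canards is unbounded as the parameter varies. Arguments of this kind give no upper bound. They do not exclude folds, isolated branches or nonsymmetric canards, and they do not give transversality. In this paper we settle these questions for all $\mu>1$.

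\subsection{Background on the folded node}

Near a folded node, a smooth slow-fast system can be written as
\begin{equation}\label{full}
\begin{aligned}
\dot x&=\epsilon\big(\tfrac12\mu y-(\mu+1)z+\mathcal O(x,\epsilon,(y+z)^2)\big),\\
\dot y&=\epsilon,\\
\dot z&=x+z^2+\mathcal O(xz^2,z^3,xyz)+\epsilon\,\mathcal O(x,y,z,\epsilon),
\end{aligned}
\end{equation}
see \cite[Proposition 2.1]{W}. In the scaling chart $(x,y,z)=(\epsilon x_2,\sqrt\epsilon\,y_2,\sqrt\epsilon\,z_2)$, and after rescaling time, this is a regular $\mathcal O(\sqrt\epsilon)$ perturbation of \eqref{nf}. For $\epsilon=0$ the repelling and attracting slow manifolds become invariant surfaces $W^{cs}$ and $W^{cu}$ of \eqref{nf}. They are center manifolds at infinity, and we recall their construction in Section~\ref{sec:eps}. Their intersections near $\gamma$ are described by the following result.

\begin{theorem}[\cite{SW,W} and {\cite[Theorem 1.4]{K}}]\label{thm:local}
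If $\mu\notin\mathbb N$, then $W^{cs}$ and $W^{cu}$ are transverse along $\gamma$. If $\mu$ is an odd integer, the function measuring their distance in a cross-section has a double zero at $\gamma$, which unfolds in a transcritical bifurcation. If $\mu$ is an even integer, it has a triple zero, which unfolds in a pitchfork bifurcation.
\end{theorem}

The surface $W^{cs}$ is unique on one side of $\gamma$ only. On the other side it depends on the choice of a center manifold, and its orbits do not reach the Fenichel slow manifold \cite[Section 4]{K}. A global statement should therefore be made for the unique sides, which can be described intrinsically. Call an orbit of \eqref{nf} \emph{forward complete} if it exists for all large $t$, and \emph{complete} if it exists for all $t\in\mathbb R$. Let $W^s$ be the union of the forward complete orbits. We will see that $W^s$ is a $C^1$ surface with boundary $\gamma$, and that all its other orbits are asymptotic to the direction of $\upsilon$. It is the unique side of $W^{cs}$.

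System \eqref{nf} is reversible with respect to $\sigma=\operatorname{diag}(1,-1,-1)$, and an orbit is called \emph{symmetric} if $\sigma$ maps it to itself. We put $W^u=\sigma W^s$, so that $W^s\cap W^u$ is the union of the complete orbits.

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $\mu>1$.
\begin{enumerate}
\item Apart from $\gamma$, system \eqref{nf} has exactly $\lceil(\mu-1)/2\rceil$ complete orbits. More precisely, for each integer $k\ge0$ with $2k+1<\mu$ there is exactly one complete orbit $\gamma_k$ along which $2z-y$ has $2k+1$ zeros, and there are no others. Here $\gamma_0=\upsilon$.
\item Each $\gamma_k$ is symmetric, and $z/y\to\mu/2$ along $\gamma_k$ as $t\to\pm\infty$.
\item The surfaces $W^s$ and $W^u$ are transverse along each $\gamma_k$.
\item The orbit $\gamma_k$ depends continuously on $\mu\in(2k+1,\infty)$, and it tends to $\gamma$, locally uniformly in $t$, as $\mu\to2k+1$.
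\end{enumerate}
\end{theorem}

The transcritical bifurcations of Theorem~\ref{thm:local} are therefore the only bifurcations of complete orbits, anywhere in phase space. In particular, no continuation of the nonsymmetric pitchfork branches can produce a nonsymmetric complete orbit.

The existence of at least one orbit $\gamma_k$ follows from the familiar argument by rotation and symmetry, cf.\ \cite{B,GH}. The new assertions are uniqueness, nonexistence for $\mu\le2k+1$, the absence of nonsymmetric complete orbits, and transversality.

\subsection{Overview}

In Section~\ref{sec:Ws} we parametrize $W^s$. In Section~\ref{sec:proof} we state the key result, Lemma~\ref{lem:key}, which says that two Wronskians are positive, and we deduce Theorem~\ref{thm:main} from it. The lemma is proved in Section~\ref{sec:key}. The strategy of controlling a variation through its Wronskians with explicit functions comes from the uniqueness theory of ground states \cite{C,Kw}. The reflection that we use is a Sturm comparison in the spirit of the moving plane method \cite{GNN}. Section~\ref{sec:eps} treats $0<\epsilon\ll1$, Section~\ref{sec:nls} treats the logarithmic Schr\"odinger equation, and Section~\ref{sec:conc} concludes. The facts we need on Hermite functions are listed in Appendix~\ref{app}.

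\section{The manifold of forward complete orbits}\label{sec:Ws}

Put $u=2z-y$ and $p=u'=2(x+z^2)-1$. Then $(t,u,p)$ are global coordinates, and \eqref{nf} becomes
\begin{equation}\label{u}
u''-wu'+\mu u=0,\qquad w:=t+u.
\end{equation}
The weak canard is $u=0$, the strong canard is $u=(\mu-1)t$, and the symmetry is $u(t)\mapsto-u(-t)$. Solutions are real analytic, and the zeros of a nonzero solution are simple. Given a solution, let $\rho>0$ satisfy $\rho'=-w\rho$. Then
\begin{equation}\label{p}
p'=tp-(\mu-p)u,\qquad (\rho p')'=\rho\,p\,(p-\mu+1),
\end{equation}
and
\begin{equation}\label{w}
\big(w'-\tfrac12w^2\big)'=\mu t-(\mu+1)w.
\end{equation}
On the half-plane $p<\mu$ we will also use the energy
\begin{equation}\label{H}
H(u,p)=\tfrac12u^2-p-\mu\log(1-p/\mu),\qquad \frac{dH}{dt}=\frac{tp^2}{\mu-p}.
\end{equation}
Its sublevel sets are compact subsets of this half-plane.

\begin{lemma}\label{lem:tail}
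Let $u\not\equiv0$ be a forward complete solution of \eqref{u}. Then:
\begin{enumerate}
\item $u$ exists on $[0,\infty)$, and $p<\mu$ there;
\item $0<p<\sqrt\mu\,u$ for $t>2\sqrt\mu$;
\item $p\to\mu-1$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p$ has a finite limit $\ell$, then $u/t\to\ell$, and \eqref{p} gives $p'/t\to\ell(\ell-\mu+1)$. Hence
\begin{equation}\label{limit}
\text{the only possible finite limits of $p$ are $0$ and $\mu-1$.}
\end{equation}

(1) Suppose that $p>\mu-1$ and $p'\ge0$ at some time. By \eqref{p}, $p'>0$ from then on, so $p\to\infty$ by \eqref{limit}. Eventually $w>0$ and $p''\ge p^2/2$, which forces blowup in finite time. Thus $p'<0$ wherever $p>\mu-1$. It follows that either $p\le\mu-1$ for all large $t$, or $p$ decreases to $\mu-1$. In both cases $p<\mu$ for large $t$. Now (1) follows from \eqref{H} by going backward in time.

(2) Let $t>2\sqrt\mu$. On the ray $p=\sqrt\mu\,u>0$ we have
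\begin{equation}\label{ray}
(p-\sqrt\mu\,u)'=(w-2\sqrt\mu)\,p>0.
\end{equation}
So the sector $u\ge0$, $p\ge\sqrt\mu\,u$ is forward invariant, and in it $u$ and $p$ grow exponentially. By (1), the solution never visits this sector. It never visits the quadrant $u<0\le p$ either, since there $p'>0$ and it would reach the sector. If $p\le0<u$, then $p'<0$ and the solution reaches the quadrant $u,p<0$.

Hence, if (2) fails, then $u,p<0$ for all large $t$. In this case $\rho p'$ increases, so $p'$ eventually has a fixed sign. If $p'>0$, then $p\to0$ by \eqref{limit}. Then eventually $w>0$ and $p''>0$, which is impossible for a bounded increasing function. If $p'<0$, then $wp=p'+\mu u<0$, so $w>0$. As $w'=1+p$ decreases, this requires $p\ge-1$. Then $p$ has a finite negative limit, contrary to \eqref{limit}.

(3) It remains to consider the case where $0<p\le\mu-1$ for large $t$. Then $p''\le wp'$ with $w>0$. If $p'$ were negative at such a time, it would keep decreasing and $p$ would become negative. So $p'\ge0$, and \eqref{limit} gives the claim.
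\end{proof}

Fix $T>2\sqrt{\mu+1}$. The same $T$ can be used for all nearby values of $\mu$.

\begin{lemma}\label{lem:lin}
Let $b$ be continuous on $[T,\infty)$ with $b(t)\ge t$. The equation
\[
\kappa'=-\kappa^2+b\kappa-(\mu+1)
\]
has exactly one solution $\kappa_b:[T,\infty)\to[0,\sqrt{\mu+1}]$. It is positive, and $\kappa_b(T)$ is continuous in $b$ with respect to locally uniform convergence. Every nonzero solution of $\chi''-b\chi'+(\mu+1)\chi=0$ of polynomial growth satisfies $\chi'=\kappa_b\chi$.
\end{lemma}

\begin{proof}
We have $\kappa'<0$ at $\kappa=0$ and $\kappa'>0$ at $\kappa=\sqrt{\mu+1}$. The interval is therefore backward invariant, which gives existence by nested intervals, and also positivity. The difference $d$ of two such solutions satisfies $d'=(b-\kappa_1-\kappa_2)d$, with a coefficient at least $T-2\sqrt{\mu+1}>0$. Since $d$ is bounded, it vanishes. Continuity follows from uniqueness and compactness of the interval.

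The quotient $\kappa=\chi'/\chi$ solves the Riccati equation. If it is ever negative, then $\kappa'\le-\kappa^2-1$ until $\chi$ vanishes. Just after a zero of $\chi$ we have $\kappa>\sqrt{\mu+1}$. Once this last inequality holds, it persists, and $|\chi|$ grows exponentially. So polynomial growth implies $\kappa=\kappa_b$.
\end{proof}

The variational equation of \eqref{u} is
\begin{equation}\label{var}
\mathcal L\phi:=\phi''-w\phi'+(\mu-p)\phi=0.
\end{equation}

\begin{proposition}\label{prop:family}
For each $c\ge0$ there is exactly one forward complete solution $u(t,c)$ with $u(T,c)=c$, and there are no other forward complete solutions. The pair $(u,p)$ is $C^1$ in $(t,c)\in[0,\infty)^2$ and jointly continuous in $(t,c,\mu)$. The solution $\phi=\partial_cu$ of \eqref{var} is positive on $[T,\infty)$, and $\phi$ and $\phi'$ grow at most exponentially. For $c=0$, it is a positive multiple of the Hermite function $h_\mu$ of Appendix~\ref{app}.
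\end{proposition}

\begin{proof}
Let $c>0$ and consider the initial values $u(T)=c$, $p(T)\in[0,\sqrt\mu\,c]$. By \eqref{u} and \eqref{ray}, both sides of the wedge $0\le p\le\sqrt\mu\,u$ are crossed transversally outward. The initial values whose solutions leave through the two sides form two disjoint, nonempty, relatively open sets. So some solution stays in the wedge. It grows at most exponentially and is therefore forward complete. Conversely, by Lemma~\ref{lem:tail}, every forward complete solution lies in the wedge for $t\ge T$.

Let $u_1\ne u_2$ be forward complete, and put
\[
d=u_1-u_2,\qquad b=t+\tfrac12(u_1+u_2),\qquad \chi=\frac{bd-d'}{\mu+1}.
\]
By \eqref{w}, $\chi'=d$, and so $\chi''-b\chi'+(\mu+1)\chi=0$. By Lemma~\ref{lem:tail}, $\chi$ has polynomial growth. Lemma~\ref{lem:lin} gives $d(T)\ne0$, which proves uniqueness, and
\begin{equation}\label{quot}
\frac{d'(T)}{d(T)}=b(T)-\frac{\mu+1}{\kappa_b(T)}.
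\end{equation}
Staying in the wedge is a closed condition. So $p(T,c)$ is a locally bounded function of $(c,\mu)$ with closed graph, and is continuous. By \eqref{quot} and Lemma~\ref{lem:lin}, it is $C^1$ in $c$. In the limit, \eqref{quot} shows that $\phi=\chi'=\kappa_w\chi$ on $[T,\infty)$, where now $\chi=(w\phi-\phi')/(\mu+1)$. This gives the sign and the growth of $\phi$. For $c=0$ we have $w=t$, so $\chi$ is a multiple of $h_{\mu+1}$ and $\phi$ is a multiple of $h_\mu$.
\end{proof}

\section{Application of a sign property: Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $c>0$, and write $u=u(\cdot,c)$ and $\phi=\partial_cu$. Let $A$ be a primitive of $u$, and put
\[
\xi=ue^{A/3},\qquad v=t+\tfrac23u,\qquad V=\tfrac13uv.
\]
We have $\xi'=e^{A/3}(p+u^2/3)$ and $\xi''=e^{A/3}(p'+up+u^3/9)$. Together with \eqref{u} and \eqref{p}, this gives
\begin{equation}\label{Lxi}
\mathcal L\xi=-V\xi,\qquad \mathcal Lp=p.
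\end{equation}
We compare $\phi$ with these two functions through the Wronskians
\[
N=\rho(\phi\xi'-\phi'\xi),\qquad Y=\rho(\phi'p-\phi p').
\]

\begin{lemma}\label{lem:key}
For all $\mu>1$, $c>0$ and $t\ge0$, we have $N>0$ and $Y>0$.
\end{lemma}

At $t=0$, the lemma says that the curve $W^s\cap\{y=0\}$ is a spiral: it crosses the level sets of $H$ outward, and it always crosses the axis $u=0$ with the same sense of rotation. We first use this to prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Symmetry.} At $t=0$ we have $p'=-(\mu-p)u$, and therefore
\[
\frac{\partial}{\partial c}H\big(u(0,c),p(0,c)\big)=u\phi+\frac{p\phi'}{\mu-p}=\frac{Y}{\rho(\mu-p)}>0\qquad(c>0).
\]
If $u$ is complete, then $u(t)=u(t,c_1)$ and $-u(-t)=u(t,c_2)$ for some $c_1,c_2\ge0$. These two solutions have the same energy at $t=0$, since $H$ is even in $u$. So $c_1=c_2$, and $u$ is odd. Conversely, if $u(0,c)=0$, then $u(\cdot,c)$ is odd and hence complete. Together with Lemma~\ref{lem:tail}, this proves (2) for every complete orbit other than $\gamma$.

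\emph{Transversality.} Let $c>0$ and $u(0,c)=0$. At $t=0$ we then have $p'=0$, so
\begin{equation}\label{axis}
N=\rho e^{A/3}\phi p>0,\qquad Y=\rho\phi'p>0.
\end{equation}
The tangent vectors $(\phi,\phi')$ and $(-\phi,\phi')$ of $W^s\cap\{t=0\}$ and $W^u\cap\{t=0\}$ are therefore independent. This proves (3).

\emph{Counting.} Let $\vartheta(t,c)$ be the continuous argument of $(p+iu)/c$, normalized by $\vartheta(T,c)\in(0,\pi)$. It extends continuously to $c=0$ as the argument of $\phi'+i\phi$. Put $\Theta(c)=-\vartheta(0,c)/\pi$. Since $\partial_t\vartheta=1$ whenever $\vartheta\in\pi\mathbb Z$, we have $\Theta>-1$. For $c>0$ and an integer $k\ge0$, the equation $\Theta(c)=k$ says that $u(0,c)=0$ and that $u(\cdot,c)$ has exactly $k$ positive zeros. By \eqref{axis},
\begin{equation}\label{down}
\Theta'(c)=-\frac{\phi(0)}{\pi p(0)}<0\qquad\text{whenever $c>0$ and $\Theta(c)\in\mathbb Z$.}
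\end{equation}
So each integer is attained at most once on $c>0$.

The number $\Theta(0)$ is determined by $h_\mu$ and is a continuous function of $\mu\ge1$. By Appendix~\ref{app}, it is an integer only when $\mu$ is odd, and it equals $j$ for $\mu=2j+1$. Hence $\Theta(0)-k$ has the sign of $\mu-(2k+1)$. Also, $\Theta(c_0)=0$ for the strong canard, where $c_0=(\mu-1)T$.

If $\mu>2k+1$, it follows that there is exactly one $c_k>0$ with $\Theta(c_k)=k$, and that $c_k\le c_0$. If $\mu<2k+1$, there is none, because the smallest one would violate \eqref{down}. If $\mu=2k+1$, there is none either, because by \eqref{down} it would be a sign change of $\Theta-k$ and would persist for slightly smaller $\mu$. This proves (1).

\emph{The branches.} The unique sign change $c_k$ depends continuously on $\mu$. Let $k\ge1$. As $\mu\to2k+1$, it stays bounded, and a positive limit point would solve $\Theta(c)=k$ for $\mu=2k+1$. So $c_k\to0$. For $k=0$ this is clear from the formula for $c_0$. This proves (4).
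\end{proof}

\section{Comparison of consecutive oscillations: Proof of Lemma~\ref{lem:key}}\label{sec:key}

Put
\[
\omega=\rho e^{A/3},\qquad P=\rho\xi^2,\qquad K=\rho(\xi'p-\xi p')=\omega\,(p^2-vup+\mu u^2).
\]
Then $\omega'=-v\omega$. From \eqref{Lxi} and the definitions we get
\begin{equation}\label{NYK}
N'=-\rho V\xi\phi,\qquad Y'=-\rho p\phi,\qquad K'=-\rho(1+V)\xi p,\qquad K\phi=Y\xi+Np.
\end{equation}
For $t\ge T$ the functions $u$, $p$, $\phi$ and $V$ are positive, and $\rho,\omega=\mathcal O(e^{-t^2/2})$. So $N$, $Y$ and $K$ decrease to $0$ on $[T,\infty)$ and are positive there.

\begin{lemma}\label{lem:K}
We have $K>0$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
If $up\le0$, then $K/\omega=p^2-tup+(\mu-\frac23p)u^2>0$, because $p<\mu$. If $u,p<0$, then $v<t<2\sqrt\mu$ by Lemma~\ref{lem:tail}, so $K/\omega\ge p^2-tup+\mu u^2>0$. On a maximal interval where $u,p>0$, the function $K$ decreases. The right end of such an interval is either $\infty$ or a point where $up=0$, so $K$ is positive on it too.
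\end{proof}

Suppose that Lemma~\ref{lem:key} is false, and let $t_*\ge0$ be the largest zero of $NY$. We reach a contradiction in four steps.

\subsection*{Step (a): The position of $t_*$}

Since $K\ne0$ and $\phi\not\equiv0$, the functions $N$ and $Y$ have no common zero. By \eqref{NYK},
\[
Y'+\frac{\rho p\xi}{K}\,Y=-\frac{\rho p^2}{K}\,N,\qquad
N'+\frac{\rho V\xi p}{K}\,N=-\frac{PV}{K}\,Y.
\]
If $Y(t_*)=0$, the first equation gives $Y\le0$ to the right of $t_*$, which is false. So $N(t_*)=0<Y(t_*)$. In the same way, the second equation shows that $V$ cannot be nonnegative on a right neighborhood of $t_*$. By analyticity, $V<0$ on such a neighborhood, which means that $u<0<v$ there.

Let $\theta$ be the first zero of $u$ after $t_*$. Then $\theta>0$, $p(\theta)>0$, and $u<0$ on $(t_*,\theta)$. For $t>t_*$, away from the zeros of $u$, define
\[
f=\frac\phi\xi,\qquad L=\frac fN=\frac1K\Big(\frac YN+\frac p\xi\Big).
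\]
Then
\begin{equation}\label{fL}
f'=-\frac NP,\qquad N'=-PVf,\qquad L'=-\frac1P+PVL^2.
\end{equation}
At $t_*$ we have $(\phi,\phi')=(Y/K)(\xi,\xi')$. So $f$ extends continuously to $t_*$ with $f(t_*)=Y(t_*)/K(t_*)>0$, and $L\to+\infty$ as $t\to t_*^+$. Also, $f\to-\infty$ as $t\to\theta^-$.

\subsection*{Step (b): Reflection about $\theta$}

Put $s_*=\theta-t_*$. For any function $h$ write $h_\pm(s)=h(\theta\pm s)$. A prime on such a function denotes the derivative with respect to $s$.

\begin{lemma}\label{lem:refl}
We have $u_+>0$ on $(0,s_*]$. On $(0,s_*)$,
\[
P_+\ge P_-,\qquad V_+>0,\qquad V_++V_-\ge\tfrac49u_-^2.
\]
\end{lemma}

\begin{proof}
The function $\eta=\sqrt\rho\,|u|$ satisfies $\eta''=U\eta$ away from the zeros of $u$, where $U=\frac14w^2-\frac12w'-\mu$. By \eqref{w}, $U'=\frac12(t+(\mu+1)u)$. Put $d=u_++u_-$. Then
\[
(U_+-U_-)'=\theta+\tfrac12(\mu+1)d,\qquad \Big(\log\frac{\rho_-}{\rho_+}\Big)'=2\theta+d,\qquad (A_+-A_-)'=d.
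\]
For small $s>0$ we have $d=\theta p(\theta)s^2+\mathcal O(s^4)>0$. Let $(0,s_0)$ be the largest interval of this form in $(0,s_*)$ on which $d>0$. On it $u_+>0$, and on $(0,s_0]$ we have $U_+>U_-$, $\rho_+<\rho_-$ and $A_+>A_-$.

The functions $\eta_\pm$ have the same initial data at $s=0$, and
\[
(\eta_+'\eta_--\eta_+\eta_-')'=(U_+-U_-)\eta_+\eta_->0\quad\text{on }(0,s_0).
\]
So this Wronskian is positive on $(0,s_0]$, and hence $\eta_+>\eta_-$ on $(0,s_0]$. Together with $\rho_+<\rho_-$ this gives $d(s_0)>0$, and therefore $s_0=s_*$.

Now $P=\eta^2e^{2A/3}$ gives $P_+\ge P_-$. Finally, $u_+>|u_-|$ and $\theta+s>\theta-s\ge0$ give
\[
V_+\ge\tfrac13|u_-|\big(\theta-s+\tfrac23|u_-|\big)=-V_-+\tfrac49u_-^2.\qedhere
\]
\end{proof}

\subsection*{Step (c): The case where $v$ vanishes}

In Step (d) we will work on an interval $[t_1,\theta]$ on which $v\ge0$. If $v$ has no zero in $(t_*,\theta)$, we take $t_1=t_*$. In this step we assume that $v$ does vanish in $(t_*,\theta)$, and we let $\bar t$ be its last zero there. Thus $u(\bar t)=-\frac32\bar t$, and $v>0$ on $(\bar t,\theta]$.

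\begin{lemma}\label{lem:small}
We have $\bar t<\frac12\sqrt\mu$.
\end{lemma}

\begin{proof}
Suppose not. Put $\hat u=u/\sqrt\mu$ and $\hat p=p/\mu<1$. At the first time $t\ge\bar t$ at which $p\ge0$, we have $\hat u\le-\frac34$. So the solution then lies in the region
\[
\hat p\ge0,\qquad \hat u\le2\hat p^2-\tfrac34.
\]
In this region, and for $t\ge\frac12\sqrt\mu$, equation \eqref{p} gives
\begin{align*}
\frac{4\hat p'}{\sqrt\mu}-1&\ge2\hat p+(1-\hat p)(3-8\hat p^2)-1\\
&=8\big(\hat p-\tfrac57\big)^2\big(\hat p+\tfrac37\big)+\frac{86-63\hat p}{343}>0.
\end{align*}
Since $(2\hat p^2-\hat u)'=\hat p\,(4\hat p'-\sqrt\mu)$, the solution stays in the region. Hence $\hat p'>\frac14\sqrt\mu$ for all later times, which contradicts $\hat p<1$.
\end{proof}

To the right of $t_*$, and as long as $f>0$, define
\[
\delta=\frac{N}{P|u|f}=\frac1{P|u|L}>0.
\]
This function tends to $+\infty$ at the first zero of $f$, which lies in $(t_*,\theta)$. From \eqref{fL} and $P'/P=2p/u-t-u/3$ we obtain
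\begin{equation}\label{delta}
\delta'=-3\,\frac pu\,\delta+\big(\tfrac13+\delta\big)\big(v+|u|\delta\big).
\end{equation}

\begin{lemma}\label{lem:delta}
The function $\delta$ is defined on $(t_*,\bar t\,]$, and $\delta<\frac13$ there.
\end{lemma}

\begin{proof}
Put
\[
r=\max\Big\{1,\frac{2|u|}{3\bar t}\Big\},\qquad \Delta=r^3\delta\ge\delta,\qquad \zeta=\frac{p}{\sqrt\mu\,u}.
\]
The function $\Delta$ is continuous and piecewise smooth, and it suffices to show that it stays below $\frac13$. By \eqref{u},
\begin{equation}\label{zeta}
\zeta'=-\sqrt\mu\,(1+\zeta^2)+w\zeta.
\end{equation}
Suppose that $t\le\bar t$ and $\Delta\le\frac13$. On intervals where $r=1$, equation \eqref{delta} and Lemma~\ref{lem:small} give
\begin{equation}\label{r1}
\Delta'\le\sqrt\mu\,\big(-3\zeta\Delta+\tfrac12\Delta+\tfrac16\big).
\end{equation}
Where $r>1$, they give
\[
\Delta'=r^3\big(\tfrac13+\delta\big)\big(v+|u|\delta\big)\le\bar t\,\big(\tfrac13+\delta\big)\big(\tfrac32r\Delta-r^3(r-1)\big).
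\]
The last factor is at most $\frac32\Delta$, and it is negative for $r\ge\frac43$. Hence
\begin{equation}\label{r2}
\Delta'\le\tfrac12\sqrt\mu\,\Delta\quad\text{if }r>1,\qquad \Delta'<0\quad\text{if }r\ge\tfrac43.
\end{equation}

Every critical point of $u$ in $(t_*,\theta)$ is a strict minimum, and $|u(t_*)|\le\frac32t_*<|u(\bar t)|$. So $u$ has exactly one critical point $t_m\in(t_*,\theta)$, with $\zeta>0$ before it and $\zeta<0$ after it. We claim that
\begin{equation}\label{barrier}
\Delta<g:=\frac1{5(1+2\zeta)}\qquad\text{on }(t_*,\min\{t_m,\bar t\}].
\end{equation}
Near $t_*$ we have $r=1$. If $u(t_*)<0$, then $\delta\to0$ as $t\to t_*$, while $g(t_*)>0$. If $u(t_*)=0$, then $N'=\frac13P|u|vf$ gives $\delta/(t-t_*)\to t_*/12$, while $g/(t-t_*)\to\sqrt\mu/10$. So \eqref{barrier} holds near $t_*$ in both cases.

Since $w\le\frac12\sqrt\mu$ and $\zeta\ge0$, equation \eqref{zeta} gives
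\[
g'\ge\sqrt\mu\,g\,\frac{2\zeta^2-\zeta+2}{1+2\zeta}.
\]
At a first point where $\Delta=g$, the left derivative of $\Delta$ is at most $\sqrt\mu\,g\max\{\frac43(1-\zeta),\frac12\}$, by \eqref{r1} and \eqref{r2}. This is smaller than $g'$, because
\[
14\zeta^2-7\zeta+2>0\qquad\text{and}\qquad4\zeta^2-4\zeta+3>0.
\]
So there is no such point, and \eqref{barrier} holds. If $\bar t\le t_m$, we are done.

Otherwise $\Delta(t_m)<\frac15$, and $r$ decreases to $1$ on $[t_m,\bar t\,]$. By \eqref{r2}, $\Delta$ decreases as long as $r\ge\frac43$. On the remaining interval $|u|\le2\bar t<\sqrt\mu$, and so $|w|<\sqrt\mu$. There $(\log r)'=\sqrt\mu\,\zeta\le0$, and \eqref{zeta} gives $(\log r)''\le-\frac34\mu$. The length $\ell$ of this interval therefore satisfies $\frac38\mu\ell^2\le\log\frac43<\frac38$, so that $\ell<1/\sqrt\mu$. By \eqref{r2}, $\Delta<\frac15e^{1/2}<\frac13$ on it.
\end{proof}

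\begin{lemma}\label{lem:t1}
There is $t_1\in[\bar t,\theta)$ such that $f(t_1)>0$ and, with $s_1=\theta-t_1$,
\begin{equation}\label{t1}
\frac pu\,\delta\le\frac v9+\frac{t\delta}3\quad\text{at }t_1,\qquad\qquad L_+(s_1)\le L_-(s_1).
\end{equation}
\end{lemma}

\begin{proof}
Let $t_1$ be the first time $t\ge\bar t$ at which $\delta'\ge0$. It exists because $\delta$ blows up before $\theta$. By Lemma~\ref{lem:delta}, $\delta<\frac13$ on $(t_*,t_1]$. At $t_1$, equation \eqref{delta} gives
\[
3\,\frac pu\,\delta\le\frac v3+t\delta+|u|\delta\big(\delta-\tfrac13\big)\le\frac v3+t\delta,
\]
which is the first inequality.

The difference $L_--L_+$ tends to $+\infty$ as $s\to s_*$, since $u_+(s_*)>0$. At any zero of it in $[s_1,s_*)$, equation \eqref{fL} and Lemma~\ref{lem:refl} give
\[
(L_--L_+)'=\frac1{P_-}+\frac1{P_+}-(P_-V_-+P_+V_+)L_-^2\le\frac1{P_-}\Big(2-\frac4{9\delta_-^2}\Big)<0.
\]
This is impossible at the largest zero. So there is none, and the second inequality follows.
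\end{proof}

\subsection*{Step (d): Two incompatible inequalities}

We now treat both cases together. Either $t_1$ is given by Lemma~\ref{lem:t1}, or $t_1=t_*$, in which case we set $s_1=s_*$ and $\delta(t_1)=0$. In both cases $f(t_1)>0$, and $V\le0\le v$ on $[t_1,\theta]$.

We may add a constant to $A$ and multiply $\rho$ and $\phi$ by positive constants. This changes neither $\delta$ nor any inequality proved so far. We use this freedom to arrange
\[
A(\theta)=0,\qquad K(\theta)=1,\qquad f(t_1)=1.
\]
On $[t_1,\theta)$ we then have $A\ge0$ and, by \eqref{fL}, $f\le1$. Define
\[
m(t)=N(t_1)+\int_{t_1}^tP|V|,\qquad\text{so that}\qquad m'=\tfrac13e^{A/3}\omega|u|^3v.
\]
Since $N'=P|V|f\le m'$, we have $0\le N\le m$ on $[t_1,\theta]$.

\begin{lemma}\label{lem:upper}
We have $Y(\theta)+\frac12\theta\,m(\theta)\le1$.
\end{lemma}

\begin{proof}
Let $Z=L_++L_-$ on $(0,s_1)$. As $t\to\theta$, we have $K=1+\mathcal O((t-\theta)^2)$ and
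\[
\frac p\xi=\frac1{t-\theta}+\frac\theta2+\mathcal O(t-\theta).
\]
So the poles of $L_+$ and $L_-$ cancel, and
\[
Z(0^+)=\frac{2Y(\theta)}{N(\theta)}+\theta>0.
\]
By \eqref{fL} and Lemma~\ref{lem:refl},
\[
Z'=\frac1{P_-}-\frac1{P_+}+P_+V_+L_+^2+P_-|V_-|L_-^2\ge\tfrac12P_-|V_-|Z^2.
\]
Hence $Z>0$ and $(1/Z)'\le-\frac12P_-|V_-|$. Moreover, $\lim_{s\to s_1}1/Z(s)\ge\frac12N(t_1)$. This is trivial if $t_1=t_*$, and otherwise \eqref{t1} gives $Z(s_1)\le2L(t_1)=2/N(t_1)$. Integrating, we obtain $1/Z(0^+)\ge\frac12m(\theta)$, that is,
\[
\frac{m(\theta)}{N(\theta)}\,Y(\theta)+\frac\theta2\,m(\theta)\le1.
\]
The claim follows because $Y(\theta)>0$ and $m(\theta)\ge N(\theta)>0$.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $Y(\theta)+\frac12\theta\,m(\theta)>1$.
\end{lemma}

\begin{proof}
All integrals in this proof are over $[t_1,\theta]$. By \eqref{NYK}, $(Y-K)'=\omega up\,(1-f+V)$, so
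\begin{equation}\label{three}
Y(\theta)-1=(Y-K)(t_1)+\int\omega up\,(1-f)+\int\omega upV.
\end{equation}
The first term is
\begin{equation}\label{e1}
(Y-K)(t_1)=-\Big(\omega|u|^3\,\frac pu\,\delta\Big)(t_1).
\end{equation}
For $t_1>t_*$ this follows from $K\phi=Y\xi+Np$ and $\phi(t_1)=\xi(t_1)$. For $t_1=t_*$ the right side is read as $0$, and the identity follows from $f(t_*)=Y(t_*)/K(t_*)$.

In the second term we write $up=(u^2/2)'$ and integrate by parts. The boundary terms vanish, because $f(t_1)=1$ and $f$ has only a simple pole at $\theta$. Using $\omega'=-v\omega$, \eqref{fL} and $\omega u^2/P=e^{-A/3}\le1$, we find
\[
\int\omega up\,(1-f)=\frac12\int\omega u^2v(1-f)-\frac12\int e^{-A/3}N\ge-\frac12\int m.
\]
Since $m(t_1)=(e^{A/3}\omega|u|^3\delta)(t_1)$, another integration by parts gives
\begin{equation}\label{e2}
\int\omega up\,(1-f)\ge-\frac\theta2\,m(\theta)+\frac12\big(\omega|u|^3t\delta\big)(t_1)+\frac12\int tm'.
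\end{equation}

For the third term put $Q=\frac19|u|^3(t+\frac12u)$. Then
\[
upV=-Q'+\tfrac19|u|^3,\qquad \tfrac19|u|^3v\le Q\le\tfrac19|u|^3t.
\]
Consequently,
\begin{equation}\label{e3}
\int\omega upV>(\omega Q)(t_1)-\int v\omega Q\ge\frac19\big(\omega|u|^3v\big)(t_1)-\frac13\int tm'.
\end{equation}

Inserting \eqref{e1}--\eqref{e3} into \eqref{three}, we obtain
\[
Y(\theta)+\frac\theta2\,m(\theta)-1>\Big[\omega|u|^3\Big(\frac v9+\frac{t\delta}2-\frac pu\,\delta\Big)\Big](t_1)+\frac16\int tm'.
\]
The integral is nonnegative because $t_1\ge0$. The boundary term is nonnegative by \eqref{t1} if $t_1>t_*$, and because $v(t_*)\ge0$ if $t_1=t_*$.
\end{proof}

Lemmas~\ref{lem:upper} and \ref{lem:lower} contradict each other. So $t_*$ does not exist, and Lemma~\ref{lem:key} is proved.\qed

\section{Secondary canards for $0<\epsilon\ll1$}\label{sec:eps}

We return to \eqref{full}, with $\mu>1$ fixed. We first recall the extension of the slow manifolds from \cite{SW}, written in the coordinates
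\[
(x,y,z,\epsilon)=(r_1^2x_1,\;r_1y_1,\;r_1,\;r_1^2\epsilon_1).
\]
We allow both signs of $r_1$. Division of the vector field by $r_1$, which reverses time for $r_1<0$, gives
\begin{gather*}
\dot r_1=r_1F,\qquad\dot\epsilon_1=-2\epsilon_1F,\qquad\dot y_1=\epsilon_1-y_1F,\\
\dot x_1=\epsilon_1\big(\tfrac12\mu y_1-\mu-1+\mathcal O(r_1)\big)-2x_1F,
\end{gather*}
where $F=1+x_1+\mathcal O(r_1)$. The line $x_1=-1$, $r_1=\epsilon_1=0$ consists of equilibria whose only nonzero eigenvalue is $2$.

Fix a compact interval $I\subset(-\infty,2+2/\mu)$ whose interior contains the strong direction $y_1=2/\mu$ and the weak direction $y_1=2$. For small $r_0,\nu>0$ there is a center manifold $M$, of any prescribed finite smoothness, which is a graph over $|r_1|\le r_0$, $0\le\epsilon_1\le\nu$, $y_1\in I$. It contains the orbits that stay near this segment of equilibria for all positive times. On $M$ we have $F=\frac14\epsilon_1\big(2\mu+2-\mu y_1+\mathcal O(r_1,\epsilon_1)\big)$. After division by $F$, the flow on $M$ is
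\begin{equation}\label{red}
\dot r_1=r_1,\qquad\dot\epsilon_1=-2\epsilon_1,\qquad\dot y_1=\frac{(\mu y_1-2)(y_1-2)}{2\mu+2-\mu y_1}+\mathcal O(r_1,\epsilon_1).
\end{equation}

The slices $r_1^2\epsilon_1=\epsilon$ of $M$ with $r_1<0$ and $r_1>0$ are the extended slow manifolds $S_{a,\sqrt\epsilon}$ and $S_{r,\sqrt\epsilon}$. They are defined for $\sqrt{\epsilon/\nu}\le|z|\le r_0$ and $y/z\in I$, and near $|z|=r_0$ they are Fenichel slow manifolds. In the scaling chart they converge smoothly to $W^{cu}$ and $W^{cs}$, which are given by $M\cap\{r_1=0\}$ with $z_2=\mp\epsilon_1^{-1/2}$.

By a \emph{maximal canard} we mean an orbit of \eqref{full} that runs in $S_{a,\sqrt\epsilon}$ from $z=-r_0$ to $z=-\sqrt{\epsilon/\nu}$, and later in $S_{r,\sqrt\epsilon}$ from $z=\sqrt{\epsilon/\nu}$ to $z=r_0$. In particular, it reaches both Fenichel manifolds.

\begin{theorem}\label{thm:eps}
Let $\mu>1$, and fix $r_0$ and $\nu$ small enough. The following holds for all $0<\epsilon\ll1$.
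\begin{enumerate}
\item For each integer $k\ge0$ with $2k+1<\mu$ there is a maximal canard $\gamma_{k,\epsilon}$ along which the slow manifolds are transverse. In the scaling chart it converges to $\gamma_k$ as $\epsilon\to0$.
\item Any other maximal canards converge to $\gamma$ in the scaling chart as $\epsilon\to0$. There is at most one of them if $\mu\notin\mathbb N$, at most two if $\mu$ is odd, and at most three if $\mu$ is even.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $J\subset I$ be a small closed interval around $2/\mu$. For small $r_0$ and $\nu$, the vector field \eqref{red} points into $J$ at both of its ends. So every orbit on $M$ with $y_1\in J$ and $r_1\ne0$ reaches $|r_1|=r_0$. Along an orbit that stays in $M\cap\{r_1=0\}$, the derivative $dz_2/dt=F/\epsilon_1$ is bounded and $|z_2|\to\infty$. Such an orbit therefore lies in $W^s$ if $z_2>0$, and in $W^u$ if $z_2<0$.

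By Lemma~\ref{lem:tail}, $(x_1,y_1,\epsilon_1)\to(-1,2/\mu,0)$ at both ends of $\gamma_k$. For small $\nu$, each of the finitely many complete orbits meets each plane $z_2=\pm\nu^{-1/2}$ exactly once, and lies in $M$ beyond these planes. For the orbits $\gamma_k$, the coordinate $y_1$ is then interior to $J$. Near $\gamma_k$ we thus have $W^{cs}=W^s$ and $W^{cu}=W^u$. By Theorem~\ref{thm:main}(3), the intersection along $\gamma_k$ persists as a locally unique transverse intersection of the slow manifolds. At both ends it enters $M$ with $y_1\in J$, so it is a maximal canard. This proves (1).

Now take any sequence of maximal canards with $\epsilon\to0$. Along a subsequence, their points on $M$ with $z_2=\nu^{-1/2}$ and with $z_2=-\nu^{-1/2}$ converge. By \eqref{red}, the orbits of the two limit points stay in $M\cap\{r_1=0\}$. So the first lies in $W^s$ and the second in $W^u$. By Lemma~\ref{lem:tail}(1), both exist at $y_2=0$. By continuous dependence, the canards converge to both of them at $y_2=0$. The two orbits therefore coincide and form a complete orbit.

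By Theorem~\ref{thm:main}(1), this orbit is $\gamma$ or some $\gamma_k$. In the second case, local uniqueness shows that the canards are eventually the $\gamma_{k,\epsilon}$. In the first case, they correspond to zeros near $\gamma$ of a distance function which is $C^3$ close to the one in Theorem~\ref{thm:local}. By Rolle's theorem there are at most one, two or three such zeros, as stated.
\end{proof}

\section{Another example: The logarithmic Schr\"odinger equation}\label{sec:nls}

Carles and Su \cite{CS} studied the logarithmic Schr\"odinger equation with a repulsive harmonic potential. In one dimension its real stationary solutions satisfy
\begin{equation}\label{nls}
-\tfrac12\psi_{xx}-\tfrac12\Omega^2x^2\psi+\lambda\psi\log\psi^2=0,\qquad x\in\mathbb R.
\end{equation}
For $-\lambda>\Omega>0$ they found two positive solutions. These are multiples of $e^{-k_\pm x^2/2}$, where $k_\pm=-\lambda\pm\sqrt{\lambda^2-\Omega^2}$. Theorem~\ref{thm:main} yields all positive solutions, without any assumption at infinity.

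\begin{theorem}
Let $-\lambda>\Omega>0$ and $\mu=k_+/k_-$. Then \eqref{nls} has exactly $\lceil(\mu+1)/2\rceil$ positive solutions in $C^2(\mathbb R)$. All of them are even and have Gaussian decay. In particular, the two Gaussians are the only positive solutions if and only if $-\lambda\le2\Omega/\sqrt3$.
\end{theorem}

\begin{proof}
Write $\psi=e^{-S(t)/2}$ with $t=\sqrt{2k_-}\,x$. Since $k_++k_-=-2\lambda$ and $k_+k_-=\Omega^2$, equation \eqref{nls} becomes
\[
S''-\tfrac12(S')^2+(\mu+1)S=\tfrac12\mu t^2.
\]
Its derivative is \eqref{w} for $w=S'$. Conversely, each solution of \eqref{w} has exactly one primitive $S$ satisfying this equation. So the positive solutions correspond bijectively to the complete orbits of \eqref{nf}. By Theorem~\ref{thm:main} there are $1+\lceil(\mu-1)/2\rceil$ of these. For each of them $w$ is odd, and $w/t$ tends to $1$ or to $\mu$. Finally, $-\lambda/\Omega=(\mu+1)/(2\sqrt\mu)$, so $\mu\le3$ is equivalent to $-\lambda\le2\Omega/\sqrt3$.
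\end{proof}

\section{Conclusion}\label{sec:conc}

The complete orbits of the folded node normal form are the weak canard, the strong canard, and one symmetric, transverse branch over each half-line $\mu>2k+1$, $k\ge1$. For $0<\epsilon\ll1$ this accounts for all maximal canards except those that converge to the weak canard. For the latter, Theorem~\ref{thm:eps} gives an upper bound only. It does not decide whether a perturbed weak canard reaches given Fenichel manifolds, a question raised in \cite[Section 1]{K}.

It would be interesting to know whether the reflection argument also gives global results for the other reversible systems considered in \cite{K}, such as the Falkner--Skan equation.

\appendix
\section{Properties of the Hermite functions}\label{app}

Let $D_\mu$ be the parabolic cylinder function, and put $h_\mu(t)=e^{t^2/4}D_\mu(t)$. The following facts can be found in \cite[Chapter 12]{DLMF}. The function $h_\mu(t)$ is entire in $(t,\mu)$, it solves the Weber equation $h''-th'+\mu h=0$, and $h_\mu(t)\sim t^\mu$ as $t\to+\infty$. Moreover,
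\[
h_{\mu+1}'=(\mu+1)h_\mu,\qquad h_\mu(0)=\frac{2^{\mu/2}\sqrt\pi}{\Gamma\big(\frac{1-\mu}2\big)}.
\]
In particular, $h_\mu(0)=0$ exactly when $\mu$ is an odd positive integer. For $\mu=2j+1$, the function $h_\mu$ is the odd Hermite polynomial $\mathrm{He}_{2j+1}$, which has exactly $j$ positive zeros.

\begin{thebibliography}{99}

\bibitem{B} E.~Beno\^it, \emph{Canards et enlacements}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{72} (1990), 63--91.

\bibitem{BGK} N.~Berglund, B.~Gentz and C.~Kuehn, \emph{Hunting French ducks in a noisy environment}, arXiv:1011.3193.

\bibitem{BKW} M.~Br{\o}ns, M.~Krupa and M.~Wechselberger, \emph{Mixed mode oscillations due to the generalized canard phenomenon}, Fields Inst. Commun. \textbf{49} (2006), 39--63.

\bibitem{CS} R.~Carles and C.~Su, \emph{Nonuniqueness and nonlinear instability of Gaussons under repulsive harmonic potential}, arXiv:2107.10024.

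\bibitem{C} C.~V.~Coffman, \emph{Uniqueness of the ground state solution for $\Delta u-u+u^3=0$ and a variational characterization of other solutions}, Arch. Rational Mech. Anal. \textbf{46} (1972), 81--95.

\bibitem{review} M.~Desroches, J.~Guckenheimer, B.~Krauskopf, C.~Kuehn, H.~M.~Osinga and M.~Wechselberger, \emph{Mixed-mode oscillations with multiple time scales}, SIAM Rev. \textbf{54} (2012), 211--288.

\bibitem{DKO} M.~Desroches, B.~Krauskopf and H.~M.~Osinga, \emph{The geometry of slow manifolds near a folded node}, SIAM J. Appl. Dyn. Syst. \textbf{7} (2008), 1131--1162.

\bibitem{GNN} B.~Gidas, W.-M.~Ni and L.~Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. \textbf{68} (1979), 209--243.

\bibitem{GH} J.~Guckenheimer and R.~Haiduc, \emph{Canards at folded nodes}, Mosc. Math. J. \textbf{5} (2005), 91--103.

\bibitem{K} K.~U.~Kristiansen, \emph{On the pitchfork bifurcation of the folded node and other unbounded time-reversible connection problems in $\mathbb R^3$}, arXiv:2003.06817.

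\bibitem{Kw} M.~K.~Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$}, Arch. Rational Mech. Anal. \textbf{105} (1989), 243--266.

\bibitem{DLMF} F.~W.~J.~Olver, D.~W.~Lozier, R.~F.~Boisvert and C.~W.~Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{SW} P.~Szmolyan and M.~Wechselberger, \emph{Canards in $\mathbb R^3$}, J. Differential Equations \textbf{177} (2001), 419--453.

\bibitem{W} M.~Wechselberger, \emph{Existence and bifurcation of canards in $\mathbb R^3$ in the case of a folded node}, SIAM J. Appl. Dyn. Syst. \textbf{4} (2005), 101--139.

\end{thebibliography}

\end{document}
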